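\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Non-recurrence along Lacunary Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, del Junco, Lema\'nczyk and Rosenblatt conjectured that every
lacunary sequence is non-recurrent for some weakly mixing transformation.
Using Poisson suspensions, we prove this for $\lfloor\theta^m\rfloor$ for every
real $\theta>1$, for every lacunary linear recurrence with no repeated root of
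unity, and for every lacunary sequence after a random perturbation of size
$e^{\vep m}$. Gaussian systems do not suffice for the last result. In the other
direction, $(2^m+m)$ is recurrent for every weakly mixing product of a Gaussian
system and a Poisson suspension. For this class of systems, our conditions on
the roots and on the size of the perturbation are sharp. The full conjecture
remains open.
\end{abstract}

\maketitle

\section{\bf Introduction}

By a dynamical system $(X,\mathcal B,p,T)$ we mean an invertible
measure-preserving transformation of a standard non-atomic probability space.
A set $R\subset\Z^+$, or a sequence $(n_m)$ listing it, is {\em non-recurrent
for $T$} if there is a set $A$ with $p(A)>0$ and $p(T^nA\cap A)=0$ for all
$n\in R$. Otherwise it is {\em recurrent for $T$}. The sequence is
{\em lacunary} if $\inf n_{m+1}/n_m>1$. By a theorem of Pollington~\cite{Po} and
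de Mathan~\cite{dM}, every lacunary sequence is non-recurrent for a rotation of
the circle. Bergelson, del Junco, Lema\'nczyk and Rosenblatt~\cite{BDLR}
conjectured that the rotation can always be replaced by a weakly mixing
transformation.

They proved this when $\sum n_m/n_{m+1}<\infty$, and for one sequence attached
to Chacon's transformation. Grivaux~\cite{Gr} proved it when
$n_{m+1}/n_m\to\infty$, more generally for lacunary non-Jamison sequences, and
also when $n_m$ divides $n_{m+1}$. She obtained some further sequences by
cutting and stacking. Recently Liu~\cite{Liu} showed that finitely generated
multiplicative semigroups, and other sets with a divisibility property, are
non-recurrent for weakly mixing systems. Apart from the cutting and stacking
examples, these results use Gaussian systems. They rest on finding many
frequencies $\alpha$ for which $n_m\alpha$ stays very close to an integer.

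We use Poisson suspensions instead, and no such frequencies are needed. What is
needed is an infinite measure-preserving system in which the images of one set
under all the powers $n_m$ stay inside a set of finite measure. We then say that
the sequence is {\em confined}. In Section~\ref{general} we show that a finite
union of confined sets is non-recurrent for some weakly mixing system as soon as
it is non-recurrent for any system at all (Proposition~\ref{criterion}). In
Section~\ref{constructions} we prove that each of the following is non-recurrent
for a weakly mixing Poisson suspension.
\medskip

\noindent{\bf a)} Every sequence $n_m=x\theta^m+O(1)$, where $x>0$ and
$\theta>1$ are arbitrary real numbers. See Proposition~\ref{geometric}.
\medskip

\noindent{\bf b)} Every lacunary linear recurrence sequence whose minimal
polynomial has no root of unity as a multiple root, for example $(2^m+3^m)$. See
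Proposition~\ref{linear}.
\medskip

\noindent{\bf c)} Almost every perturbation $(n_m+\xi_m)$ of an arbitrary
sequence, where the $\xi_m$ are independent and uniformly distributed among the
integers in $[0,e^{\vep m}]$, and $\vep>0$ is as small as we like. See
Corollary~\ref{randomcor}.
\medskip

\noindent{\bf d)} Almost every random set in which $n$ is selected with
probability $O(1/n)$. This rate is optimal. See Corollary~\ref{randomcor} and
Remark~\ref{threshold}.
\medskip

The criterion also recovers the general existence results of \cite{BDLR},
\cite{Gr} and \cite{Liu} quoted above; see Remark~\ref{earlier}.

In Section~\ref{recurrence} we find the limits of these methods. We call the
product of a Gaussian system and a Poisson suspension a {\em Gauss--Poisson
system}.
\medskip

\noindent{\bf a)} The conjecture is false for Gauss--Poisson systems. The
sequence $(2^m+m)$ is recurrent for every weakly mixing one, and also for every
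weakly mixing simple system. In fact, a lacunary linear recurrence is
non-recurrent for some weakly mixing Gauss--Poisson system {\em if and only if}
it has no repeated root of unity. See Theorem~\ref{negative} and
Corollary~\ref{classification}.
\medskip

\noindent{\bf b)} For these systems, the perturbation $e^{\vep m}$ cannot be
replaced by an unbounded one of size $e^{o(m)}$. See Corollary~\ref{sharp}.
\medskip

\noindent{\bf c)} A typical lacunary sequence with bounded ratios is recurrent
for every weakly mixing Gaussian system, although it is non-recurrent for a
Poisson suspension. So non-recurrence, unlike rigidity, is not a spectral
property. See Corollary~\ref{notspectral}.
\medskip

We do not settle the conjecture itself. Our results suggest that $(2^m+m)$ is a
counterexample, but we cannot prove that it is recurrent for all weakly mixing
systems.

\section{\bf Generalities on Non-recurrence and Poisson Suspensions}
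\label{general}

We write $\T=\R/\Z$, $e(x)=\exp(2\pi ix)$ and $e_n(\alpha)=e(n\alpha)$. The
distance from $x$ to $\Z$ is $\|x\|$. Inclusions between measurable sets are
understood up to null sets.

\subsection{\bf Confined Sets}

A {\em $\sigma$-finite system} $(Y,\nu,\tau)$ is an invertible
measure-preserving transformation of a standard $\sigma$-finite measure space.
We call it {\em null} if it has no invariant set of finite positive measure. Its
Poisson suspension $\widetilde\tau$ applies $\tau$ to every point of a Poisson
process of intensity $\nu$. (If $\nu$ has atoms, we first replace $Y$ by
$Y\times[0,1]$, with $\tau$ acting on the first coordinate.) The suspension of a
null system is weakly mixing; see \cite{CFS} and \cite{Roy}.

Say that $R\subset\Z^+$ is {\em Poisson non-recurrent} if it is non-recurrent
for the suspension of some null system. Say that $R\subset\Z$ is {\em confined}
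if there are a null system and sets $U,V$ such that
\[
\nu(U)>0,\qquad \nu(V)<\infty,\qquad \tau^nU\subset V\quad\text{for all }n\in R.
\]

\begin{lem}\label{basic}
a) Suppose that a null system contains disjoint sets $U$ and $W$ with
$\nu(U)>0$, $\nu(W)<\infty$ and $\tau^nU\subset W$ for all $n\in R$. Then $R$ is
Poisson non-recurrent.

\noindent b) Finite subsets of $\Z^+$ are confined and Poisson non-recurrent. A
finite union of Poisson non-recurrent sets is Poisson non-recurrent.
\end{lem}
\begin{proof}
a) Let $A$ be the event that there is a point in $U$ and no point in $W$. Then
$p(A)=(1-e^{-\nu(U)})e^{-\nu(W)}>0$. For $n\in R$, each configuration in
$\widetilde\tau^nA$ has a point in $W$, so it is not in $A$.

b) For a finite set, take $\tau t=t+1$ on $\R$ and $U=[0,1)$. For a union, take
the product of the systems and the product of the sets, as in
\cite[Section~4]{BDLR}. A finite product of Poisson suspensions is the
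suspension of the disjoint union of their bases.
\end{proof}

\begin{prop}\label{criterion}
Let $R\subset\Z^+$ be a finite union of confined sets. If $R$ is non-recurrent
for some dynamical system, then it is Poisson non-recurrent. In particular, this
holds if $R$ is lacunary.
\end{prop}
\begin{proof}
By Lemma~\ref{basic} b), we may assume that $R$ is confined, with data
$(Y,\nu,\tau)$, $U$ and $V$. Let $(X,\mathcal B,p,T)$ and $A$ witness
non-recurrence. The system $\tau\times T$ is null. Indeed, if $I$ is invariant
and of finite measure, then $y\mapsto p(I_y)$ is integrable and
$\tau$-invariant, hence zero. Now apply Lemma~\ref{basic} a) to the sets
$U\times A$ and $V\times(X\setminus A)$.
\end{proof}

\subsection{\bf A Compactness Principle}

To confine a sequence, it is enough to treat its finite initial segments with
uniform estimates.

\begin{prop}\label{compact}
Let $(n_m)$ be a sequence of integers and let $0<c\le1$. Suppose that for each
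$M$ we have a $\sigma$-finite system $(Y_M,\nu_M,\tau_M)$ and a function
$g_M\ge0$ with $\|g_M\|_2=1$ and
\begin{equation}\label{loglip}
g_M\circ\tau_M^{n_m}\ge c\,g_M\qquad\text{for all }m\le M.
\end{equation}
Put $\gamma_M(n)=\langle g_M\circ\tau_M^n,g_M\rangle$ and assume that
\begin{equation}\label{decay}
\liminf_{N\to\infty}\ \limsup_{M\to\infty}\ \frac1N\sum_{n=1}^N\gamma_M(n)=0.
\end{equation}
Then $(n_m)$ is confined. Moreover, we can take $U\subset V$, $\nu(U)=1$ and
$\nu(V\cap\tau V)\le c^{-2}\limsup_M\gamma_M(1)$.
\end{prop}
\begin{proof}
Let $\tau_M$ act on the first coordinate of $Y_M\times(0,\infty)$, with Lebesgue
measure on the second. Put
\[
U_M=\{(y,t):t\le g_M(y)^2\},\qquad V_M=\{(y,t):t\le c^{-2}g_M(y)^2\}.
\]
These sets have measures $1$ and $c^{-2}$, and $\tau_M^{n_m}U_M\subset V_M$ for
$m\le M$. Since $\min(a^2,b^2)\le ab$ for $a,b\ge 0$, the measure of
$V_M\cap\tau_M^nV_M$ is at most $c^{-2}\gamma_M(n)$.

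Let $Y$ be $\{0,1,2\}^\Z$ with the zero sequence removed, and let $\tau$ be the
shift. The sets $U=\{y_0=2\}$ and $V=\{y_0\ge1\}$ are compact and open in $Y$,
and the translates of $V$ cover $Y$. Code a point $z\in Y_M\times(0,\infty)$ by
the sequence $\big((1_{U_M}+1_{V_M})(\tau_M^kz)\big)_{k\in\Z}$, and let $\nu_M'$
be the restriction of the image measure to $Y$. These measures are
$\tau$-invariant and $\nu_M'(V)=c^{-2}$, so they are uniformly bounded on compact
sets. A subsequence therefore converges vaguely to an invariant Radon measure
$\nu$. Along it, the measure of every compact open set converges.

Hence $\nu(U)=1$, $\nu(V)=c^{-2}$ and $\nu(U\setminus\tau^{-n_m}V)=0$ for all
$m$. The bound on $\nu(V\cap\tau V)$ follows in the same way. Also, by
\eqref{decay}, the functions $F_N=\frac1N\sum_{k=1}^N1_{\tau^kV}$ satisfy
\[
\liminf_{N\to\infty}\|F_N\|_2^2\le
\liminf_{N\to\infty}\Big(\frac{\nu(V)}N+\frac2N\sum_{n=1}^N\nu(V\cap\tau^nV)\Big)=0.
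\]
If $I$ is invariant and of finite measure, then
$\nu(V\cap I)=\langle F_N,1_I\rangle$ for every $N$. So $\nu(V\cap I)=0$, and
then $\nu(I)=0$. Thus the system is null.
\end{proof}

\begin{rem}
Placing a Poisson process under the graph of a slowly varying density is a
device familiar from randomized rounding; compare \cite{KORW}. For us it matters
that $c$ need not be close to $1$. This lets us use very concentrated weights
below.
\end{rem}

\section{\bf Constructions of Non-recurrent Sequences}
\label{constructions}

\subsection{\bf Small Multiples}

We begin with the situation of the earlier work. The hypothesis in a) below says
that $R\cup\{1\}$ is a non-Jamison set; see \cite[Section~2]{Gr}. The
alternating blocks in b) follow Liu~\cite{Liu}; see also
\cite[Section~4]{Gr}.

\begin{prop}\label{small}
a) Suppose that for every $\vep>0$ there is $\alpha\in(0,\vep)$ with
$\|n\alpha\|<\vep$ for all $n\in R$. Then $R$ is confined.

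\noindent b) Suppose that for every $\vep>0$ there is $\alpha\in(0,\vep)$ with
$\limsup_m\|n_m\alpha\|<\vep$. Then $\{n_m\}$ is a union of two confined sets.
\end{prop}
\begin{proof}
a) Choose $\alpha_j>0$ with $\alpha_{j+1}\le\alpha_j/4$ and
$\|n\alpha_j\|\le2^{-j}$ for all $n\in R$. Let $\tau_M$ be the rotation of
$\T^M$ by $(\alpha_1,\dots,\alpha_M)$. Put $g_M(y)=\prod_{j\le M}f(y_j)$, where
$f(y)=\frac{\sqrt2}3(2+\cos2\pi y)$. Since $|(\log f)'|\le2\pi$, inequality
\eqref{loglip} holds with $c=e^{-2\pi}$. Also
\[
\gamma_M(n)=\prod_{j\le M}\frac{8+\cos2\pi n\alpha_j}9\longrightarrow\widehat\mu(n).
\]
Here $\mu$ is the law of $\sum\epsilon_j\alpha_j$, where the $\epsilon_j$ are
independent and equal $0,1,-1$ with probabilities
$\frac89,\frac1{18},\frac1{18}$. Different sequences $(\epsilon_j)$ give
different real sums, so $\mu$ is continuous. This gives \eqref{decay}.

b) Put $m_1=0$. Given $m_j$, choose $\alpha_j\in(0,2^{-j})$ such that
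$\|n_m\alpha_j\|<2^{-j}$ for $m\le m_j$ and for all large $m$, say for
$m>m_{j+1}$, where $m_{j+1}>m_j$. The terms with $m_j<m\le m_{j+1}$ for some even
$j$ satisfy the hypothesis of a), by means of the $\alpha_j$ with $j$ odd. The
same holds with the parities exchanged.
\end{proof}

\begin{rem}\label{earlier}
The hypothesis in b) holds if $n_{m+1}/n_m\to\infty$ (by Eggleston's theorem;
see \cite[Section~3]{BDLR}), and if $\gcd\{n_m:m\ge M\}\to\infty$. It is
unaffected by bounded perturbations. So Propositions~\ref{criterion}
and~\ref{small} give weakly mixing systems for all the sets in
\cite[Theorems~1.1 and~1.2]{Gr} and \cite[Theorem~1.2]{Liu}. They also allow the
rotations in the hypotheses there to be replaced by any dynamical system.
\end{rem}

\subsection{\bf Linear Recurrences}

A linear recurrence sequence of integers can be written, for large $m$, uniquely
as
\begin{equation}\label{powersum}
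n_m=\sum_jP_j(m)\theta_j^m,
\end{equation}
where the $\theta_j$ are distinct non-zero algebraic integers and the $P_j$ are
non-zero polynomials with algebraic coefficients. Galois conjugation permutes
the pairs $(P_j,\theta_j)$. We say that the sequence has a {\em repeated root of
unity} if some $\theta_j$ is a root of unity and $\deg P_j\ge1$.

We use the following theorem of Evertse~\cite[Theorem~1]{Ev}. Let $S$ be a
finite set of places of a number field, containing the archimedean ones.
Normalize the absolute values so that
$H(x_0:\dots:x_t)=\prod_v\max_k|x_k|_v$ is the absolute height. Then, for each
$t$, only finitely many projective points $(x_0:\dots:x_t)$ have $S$-integer
coordinates such that $\sum x_k=0$, no proper non-empty subsum vanishes, and
\begin{equation}\label{evertse}
\prod_k\prod_{v\in S}|x_k|_v\le H(x_0:\dots:x_t)^{1/2}.
\end{equation}

\begin{lem}\label{gap}
Let $u_m=\sum_{j=1}^sP_j(m)\theta_j^m$ be an integer sequence as in
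\eqref{powersum}, with no $\theta_j$ a root of unity, and let $D\ge1$. There is
$\delta>0$ such that, for all large $i$, every sum
$w=\sum_{l=0}^{D-1}v_lu_{i+l}$ with integers $|v_l|\le e^{\delta i}$ satisfies
$w=0$ or $|w|>e^{\delta i}$.
\end{lem}
\begin{proof}
Choose the field and $S$ so that the $\theta_j$ are $S$-units and the
coefficients of the $P_j$ are $S$-integers. By Kronecker's theorem,
$h=\min_j\log H(\theta_j)>0$. Take $\delta>0$ with $4(s+1)\delta<h-3\delta$.

Suppose that $0<|w|\le e^{\delta i}$. We have $w=\sum_j\beta_j\theta_j^i$, where
$\beta_j=\sum_lv_lP_j(i+l)\theta_j^l$ is an $S$-integer of height at most
$e^{2\delta i}$ when $i$ is large. Let $J$ be a minimal set of indices with
$w=\sum_{j\in J}\beta_j\theta_j^i$. The point with coordinates $-w$ and
$\beta_j\theta_j^i$, $j\in J$, has no proper vanishing subsum. For it, the left
side of \eqref{evertse} is at most $e^{2(s+1)\delta i}$. Its height is at least
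$H(\beta_j\theta_j^i/w)\ge e^{(h-3\delta)i}$, for any $j\in J$. So
\eqref{evertse} holds and the height tends to infinity with $i$. By Evertse's
theorem, $i$ is bounded.
\end{proof}

\begin{prop}\label{linear}
A linear recurrence sequence of positive integers with no repeated root of unity
is a finite union of confined sets. If it is lacunary, it is Poisson
non-recurrent.
\end{prop}
\begin{proof}
The terms of \eqref{powersum} coming from roots of unity add up to a periodic
rational sequence. So for some integer $b\ge1$ and all large $m$ we have
$bn_m=u_m+s_m$, where $(s_m)$ is a bounded integer sequence and $(u_m)$ is as in
Lemma~\ref{gap}. We may assume that $(u_m)$ is not zero. It satisfies a monic
recurrence with integer coefficients, of order $D$ say. Hence there is $C\ge2$
such that $|u_m|\le C^m$, and such that $u_{i+t}$ is an integer combination of
$u_i,\dots,u_{i+D-1}$ whose coefficients have absolute sum at most $C^t$.
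\medskip

\noindent{\bf Claim}: There is $c>0$ such that for all large $i$ and every real
$\gamma_0$ there is a real $\gamma$ with $|\gamma-\gamma_0|\le e^{-ci}$ and
$\|\gamma u_m\|\le e^{-ci}$ for $i\le m\le(1+c)i$.
\smallskip

\noindent{\bf Proof of Claim}: Take $\delta$ from Lemma~\ref{gap}, and put
$k=\lfloor e^{\delta i}\rfloor$ and $F(y)=\cos^{2k}\pi y$. This is a
trigonometric polynomial of degree $k$ with non-negative coefficients and mean
at least $(2k+1)^{-1}$. So $\Phi(\gamma)=\prod_{l<D}F(\gamma u_{i+l})$ has mean
at least $(2k+1)^{-D}$. By Lemma~\ref{gap}, $\Phi$ has no non-zero frequency in
$[-k,k]$. Therefore
\[
\int_\T F(\gamma-\gamma_0)\Phi(\gamma)\,d\gamma=\int_\T F\int_\T\Phi\ge(2k+1)^{-D-1}.
\]
At some $\gamma$, each of the $D+1$ factors of the integrand is thus at least
$(2k+1)^{-D-1}$. Since $F(y)\le\exp(-k\pi^2\|y\|^2)$, the numbers
$\|\gamma-\gamma_0\|$ and $\|\gamma u_{i+l}\|$, $l<D$, are at most $k^{-1/3}$ when
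$i$ is large. It follows that $\|\gamma u_{i+t}\|\le C^tk^{-1/3}$. So any $c>0$
with $c(1+\log C)<\delta/3$ will do.
\medskip

Put $i_t=\lceil(1+c/2)^t\rceil$ and $I_t=[i_t,i_{t+1})$. Fix an integer $A$ with
$c\,i_{t+A}\ge(1+\log C)\,i_{t+1}$ for all large $t$, and fix a residue class
modulo $A$. Starting from any $\gamma_0$ and any large $t_0$ in this class, apply
the Claim successively with $i=i_{t_0},i_{t_0+A},\dots$. The resulting numbers
converge to some $\gamma$, which is as close to $\gamma_0$ as we wish if $t_0$ is
large. For $t\ge t_0$ in the class and $m\in I_t$,
\[
\|\gamma u_m\|\le e^{-ci_t}+2C^{i_{t+1}}e^{-ci_{t+A}}\le e^{-ci_t}+2e^{-i_{t+1}}.
\]
So along the union of these intervals,
$\limsup\|b\gamma n_m\|\le|\gamma|\sup|s_m|$. Taking $\gamma_0$ small and
positive, we see that this subsequence satisfies the hypothesis of
Proposition~\ref{small} b). The $A$ classes cover all large $m$. The last
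assertion follows from Proposition~\ref{criterion}.
\end{proof}

\subsection{\bf Geometric Progressions}

From now on we use weights in place of frequencies. For $0<r<1$ put
\[
K=K(r)=\sum_{j\in\Z}r^{|j|}=\frac{1+r}{1-r}.
\]
Note that $K\to1$ as $r\to0$. Our weights are convolutions of the kernels
$r^{|j|}$, so their Fourier transforms are Riesz products built from Poisson
kernels. In the next proof, self-similarity makes it unnecessary to know
anything about the arithmetic of $\theta$.

\begin{prop}\label{geometric}
Let $x>0$ and $\theta>1$ be real, and let $(n_m)$ be positive integers with
$D=\sup_m|n_m-x\theta^m|<\infty$. Then $(n_m)$ is confined and Poisson
non-recurrent.
\end{prop}
\begin{proof}
Choose $r$ with $K<\sqrt\theta$. Define measures and functions on $\R$ by
\[
\kappa_m=\sum_{j\in\Z}r^{|j|}\delta_{jx\theta^m},\qquad
\Lambda_M=\kappa_1*\dots*\kappa_M,\qquad \varphi_L(t)=e^{-|t|/L},
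\]
with $\Lambda_0=\delta_0$, and let $G_M=\Lambda_M*\varphi_1$. For $m\le M$ we have
$G_M(t+x\theta^m)\ge rG_M(t)$. Also $G_M(t+u)\ge e^{-|u|}G_M(t)$ for all $u$. So
\eqref{loglip} holds for $g_M=G_M/\|G_M\|_2$ and $\tau_Mt=t+1$, with
$c=re^{-D}$.

Since $\kappa_m\ge\delta_0$, the norms $\|G_M\|_2$ increase with $M$. Let
$L=\theta^j\ge2$ and $M\ge j$. By scaling,
\[
(\kappa_{j+1}*\dots*\kappa_M*\varphi_L)(t)=G_{M-j}(t/L).
\]
The measure $\Lambda_j$ has mass $K^j$. Hence
\[
\|\Lambda_M*\varphi_L\|_2\le K^jL^{1/2}\|G_{M-j}\|_2\le K^jL^{1/2}\|G_M\|_2.
\]
Let $N=\lfloor L\rfloor$. For $1\le n\le N$ we have
$|t+n|\ge\frac12|t+n|+|t|/L-1$, and summing over $n$ gives
$\sum_{n=1}^N\varphi_1(t+n)\le14\,\varphi_L(t)$. By the Cauchy--Schwarz
inequality,
\[
\frac1N\sum_{n=1}^N\gamma_M(n)\le\frac{14\,\|\Lambda_M*\varphi_L\|_2}{N\|G_M\|_2}
\le28\Big(\frac K{\sqrt\theta}\Big)^j.
\]
This proves \eqref{decay}, so $(n_m)$ is confined. A tail of the sequence is
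lacunary, and Proposition~\ref{criterion} and Lemma~\ref{basic} b) finish the
proof.
\end{proof}

\subsection{\bf Random Sequences}

Here we count linear relations with weights. Counting relations is also the
usual way to show that sparse random sets are Sidon sets; see \cite{KK}. The
passage from $(n_m-1)$ to $(n_m)$ at the end is modelled on the way
non-recurrence is deduced from rigidity in \cite{BDLR}.

\begin{prop}\label{random}
Let $(n_m)$ be random positive integers. Suppose that for some $C,\vep>0$ and
all $m$ and $n$,
\[
\PP(n_m=n\mid n_1,\dots,n_{m-1})\le Ce^{-\vep m}.
\]
Then almost surely $(n_m)$ is Poisson non-recurrent.
\end{prop}
\begin{proof}
Put $k_m=n_m-1$, and choose $r$ with $K^2<e^{\vep/2}$. Let
\[
\phi(j)=\sum_{i\in\Z}r^{|i|+|i+j|},\qquad \psi(j)=\phi(j)/\phi(0).
\]
Then $\psi(0)=1$ and $\sum_j\psi(j)\le K^2$. For a finitely supported integer
sequence $v$, write $\psi(v)=\prod_m\psi(v_m)$ and $v\cdot k=\sum_mv_mk_m$. For
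$n\ge1$, let $W_l(n)$ be the sum of $\psi(v)$ over all $v$ supported in
$[l,\infty)$ with $v\cdot k=n$.

The sequences $v$ whose last non-zero entry is $v_m$ have total weight at most
$K^{2m}$. For such a $v$, once $n_1,\dots,n_{m-1}$ are given, at most $N$ values
of $n_m$ make $1\le v\cdot k\le N$. This event therefore has probability at most
$\min(1,CNe^{-\vep m})\le(CN)^{1/2}e^{-\vep m/2}$. Hence
\[
\EE\sum_{n=1}^NW_l(n)\le(CN)^{1/2}\sum_{m\ge l}\big(K^2e^{-\vep/2}\big)^m.
\]
By Fatou's lemma, almost surely
\begin{equation}\label{relations}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^NW_1(n)=0\qquad\text{and}\qquad\inf_lW_l(1)=0.
\end{equation}

Fix such a realization, and fix $l$ with $W_l(1)<r^2$. For $M\ge l$ and
$n\in\Z$, let $G_M(n)$ be the sum of $\prod_mr^{|u_m|}$ over all $u$ supported in
$[l,M]$ with $u\cdot k=n$. Then $G_M(n+k_m)\ge rG_M(n)$ for $l\le m\le M$. Also
\[
\sum_{t\in\Z}G_M(t+n)G_M(t)=\phi(0)^{M-l+1}\sum_{v\cdot k=n}\psi(v),
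\]
where $v$ is supported in $[l,M]$. For $n=0$ the last sum is at least
$\psi(0)=1$. So $g_M=G_M/\|G_M\|_2$ satisfies
$\gamma_M(n)\le W_l(n)\le W_1(n)$ for $n\ge1$.

By \eqref{relations}, Proposition~\ref{compact} applies to $(k_m)_{m\ge l}$, with
the shift on $\Z$ and $c=r$. It gives sets $U\subset V$ with
$\tau^{k_m}U\subset V$ for $m\ge l$ and $\nu(V\cap\tau V)<1=\nu(U)$. The set
$U_0=U\setminus\tau V$ has positive measure, and $\tau^{n_m}U_0\subset\tau V$ for
$m\ge l$. Now apply both parts of Lemma~\ref{basic}.
\end{proof}

\begin{cor}\label{randomcor}
a) Let $(n_m)$ be any sequence of positive integers and let $\vep>0$. Let the
$\xi_m$ be independent and uniform on $\Z\cap[0,e^{\vep m}]$. Then almost surely
$(n_m+\xi_m)$ is Poisson non-recurrent.

\noindent b) Let $R$ contain each $n\ge1$ independently with probability $p_n$,
where $\sup np_n<\infty$. Then almost surely $R$ is Poisson non-recurrent.
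\end{cor}
\begin{proof}
Part a) is immediate. For b), let $p_n\le b/n$. Consider a Poisson process on
$\Z^+$ with intensity $2b\,2^{-j}$ at each point of the block $[2^j,2^{j+1})$. It
contains any $n\ge2b$ with probability at least $1-e^{-2b/n}\ge b/n$. So it can
be coupled with $R$ so as to contain all but finitely many elements of $R$.

Condition on the numbers of points in the blocks, and list the points block by
block, in random order within each block. They are then independent and uniform
in their blocks. By the law of large numbers, the index of the block containing
the $m$-th point is asymptotic to $m/(2b)$. So Proposition~\ref{random} applies.
\end{proof}

\begin{rem}\label{threshold}
If $(p_n)$ decreases and $np_n\to\infty$, then $R$ is almost surely good for the
mean ergodic theorem, with the usual limit; see Bourgain~\cite{Bo}. It is then
recurrent for every system. So b) is best possible. Note also that if $(n_m)$ is
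lacunary and $\delta>0$, then in a) we have $\xi_m=O(n_m^\delta)$ once $\vep$ is
small enough.
\end{rem}

\section{\bf Recurrence}
\label{recurrence}

\subsection{\bf Weak Limits in Gauss--Poisson Systems}

Let $G$ be the Gaussian system given by an orthogonal operator $O_0$ on a
separable real Hilbert space $H_0$. We allow any spectral multiplicity, so the
Gaussian systems of \cite{BDLR}, \cite{Gr} and \cite{Liu} and their products are
included. Let $T=G\times\widetilde\tau$, where either factor may be absent. Write
$U_Tf=f\circ T$, and put
\[
H=H_0\oplus L_2(Y,\nu),\qquad O=O_0\oplus U_\tau.
\]
The real space $L_2(X,p)$ is the symmetric Fock space over $H$. A contraction $Q$
of $H$ induces the operator $\Gamma(Q)=\bigoplus_{k\ge0}Q^{\odot k}$ on it, and
$U_T=\Gamma(O)$. The map $\Gamma$ respects products, adjoints, and weak and
strong limits of contractions.

Call $Q=Q_0\oplus Q_1$ {\em admissible} if $Q_0$ is a contraction and $Q_1$ is
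positivity preserving with $Q_11\le1$ and $Q_1^*1\le1$. Here $Q_11$ is the
increasing limit of $Q_11_V$ as $V$ exhausts $Y$. We use the known fact that
$\Gamma(Q)$ is a Markov operator when $Q$ is admissible. That is, it preserves
positivity, and it and its adjoint fix the constants. See \cite[Chapter~4]{Ja}
for the Gaussian factor, and \cite{DFLP} or \cite[Section~4]{Roy} for the Poisson
factor.

The next lemma adapts a standard argument for positivity improving semigroups;
compare \cite[Theorem~XIII.44]{RS}.

\begin{lem}\label{improving}
Let $\Pi$ be an admissible orthogonal projection, and put
$D_u=\Pi+u(I-\Pi)$. If $Q$ is admissible, $0<s<1$ and $B\in\mathcal B$, then
\[
p\{\Gamma(QD_s)1_B>0\}\ge p\{\Gamma(\Pi)1_B>0\}.
\]
\end{lem}
\begin{proof}
For $0\le u\le1$, the operator $P_u=\Gamma(D_u)$ is self-adjoint and Markov, and
$P_uP_v=P_{uv}$. Moreover $P_u=\sum_{k\ge0}u^kE_k$, where the $E_k$ are mutually
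orthogonal projections and $E_0=\Gamma(\Pi)$.

For any set $C$ and any $v$, we have $P_v1_C>0$ almost everywhere on $C$. Indeed,
if $C_0=C\cap\{P_v1_C=0\}$, then
\[
0=\langle P_v1_C,1_{C_0}\rangle\ge\|P_{\sqrt v}1_{C_0}\|_2^2\ge p(C_0)^2.
\]
Now take $C=\{P_s1_B=0\}$. For $s<u<1$ we have
$\langle P_u1_B,P_{s/u}1_C\rangle=0$, and hence $\langle P_u1_B,1_C\rangle=0$. The
last expression is a power series in $u$, so its constant term
$\langle E_01_B,1_C\rangle$ vanishes. Thus
$\{\Gamma(\Pi)1_B>0\}\subset\{P_s1_B>0\}$.

Finally, let $f=P_s1_B$ and $F=\{f>0\}$. The function $\Gamma(Q)1_F$ is at most
$1$, has integral $p(F)$, and vanishes where $\Gamma(Q)f$ does. So
$p\{\Gamma(Q)f>0\}\ge p(F)$.
\end{proof}

Assume now that $T$ is weakly mixing. Let $\sigma$ be a symmetric probability
measure on $\T$ of the maximal spectral type of $O$; it is continuous. Let
$\nu_0$ be a probability measure equivalent to $\nu$.

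A {\em limit} of $(n_m)$ is a weak$^*$ limit $\rho\in L_\infty(\sigma)$ of a
subsequence of $(e_{n_m})$. Along that subsequence, $O^{n_m}$ converges weakly to
the admissible operator $Q=\rho(O)$, and $U_T^{n_m}$ converges weakly to
$\Gamma(Q)$. The functions $h=Q_11$ and $h^*=Q_1^*1$ are $\tau$-invariant,
because $Q_1$ commutes with $U_\tau$. Put
\[
Z(\rho)=\{|\rho|=1\},\qquad Y(\rho)=\{h=1\},\qquad Y^*(\rho)=\{h^*=1\},
\]
and
\[
\Delta(\rho)=\sigma(Z(\rho))+\nu_0(Y(\rho))+\nu_0(Y^*(\rho)).
\]
The last two terms are omitted if there is no Poisson factor. Note that on
$Z(\rho)$ the subsequence converges to $\rho$ in $L_2(\sigma)$, since the norms
converge there.

\begin{prop}\label{limits}
Let $T$ be a weakly mixing Gauss--Poisson system. If $(n_m)$ has limits $\rho$
with $\Delta(\rho)$ arbitrarily small, then
\begin{equation}\label{meets}
\limsup_{m\to\infty}p(A\cap T^{-n_m}B)>0\qquad\text{whenever }p(A)p(B)>0.
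\end{equation}
\end{prop}
\begin{proof}
Take limits $\rho_i$ with $\Delta(\rho_i)\to0$, and let $Q^{(i)},h_i,h_i^*$ be the
associated objects. Choose $s_i\in(0,1)$ so close to $1$ that the sets
\[
Z_i=\{|\rho_i|>s_i\},\qquad Y_i=\{\max(h_i,h_i^*)>s_i\}
\]
satisfy $\sigma(Z_i)+\nu_0(Y_i)\to0$. The set $Z_i$ is symmetric and $Y_i$ is
invariant. Let $\Pi_i$ be the direct sum of the spectral projection of $O_0$ for
$Z_i$ and multiplication by $1_{Y_i}$. It is admissible, and it commutes with $O$
and hence with $Q^{(i)}$. By the choice of $Z_i$ and $Y_i$, the operator
\[
Q'=Q^{(i)}\Pi_i+s_i^{-1}Q^{(i)}(I-\Pi_i)
\]
is admissible too. Since $Q^{(i)}=Q'\big(\Pi_i+s_i(I-\Pi_i)\big)$,
Lemma~\ref{improving} gives
\[
p\{\Gamma(Q^{(i)})1_B>0\}\ge p\{\Gamma(\Pi_i)1_B>0\}.
\]
But $\Pi_i\to0$ strongly, so $\Gamma(\Pi_i)1_B\to p(B)$ in $L_2$, and the right
side tends to $1$. Hence $\langle\Gamma(Q^{(i)})1_B,1_A\rangle>0$ for large $i$.
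This number is the limit of a subsequence of $p(A\cap T^{-n_m}B)$.
\end{proof}

\subsection{\bf Equidistributed Relations}

We consider sequences with the following property.
\medskip

\noindent{\bf (E)} There is $D\ge1$ such that for each $d\ge1$ there are integers
$a_0,\dots,a_D$ for which $c^{(d)}_m=\sum_{l=0}^Da_ln_{m+ld}$ satisfies
\[
\frac1M\sum_{m=1}^Me(c_m^{(d)}\alpha)\to0\qquad\text{for every irrational }\alpha.
\]

For $n_m=2^m+m$ we can use $2^dn_m-n_{m+d}=(2^d-1)m-d$. The case $d=1$ of this
relation is used in \cite{BDLR} to show that the sequence is not rigid. The
sequence is also known to be a Kazhdan set; see \cite{BGM}. We need all $d$,
because a product system can treat different residue classes of $m$ in different
coordinates.

Recall that $T$ is ({\em two-fold}) {\em simple} if each ergodic self-joining is
either the product measure or the graph of an automorphism commuting with $T$.
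Chacon's transformation is an example \cite{JRS}.

\begin{thm}\label{negative}
Suppose that $(n_m)$ has property {\rm(E)}. Let $T$ be weakly mixing, and either
Gauss--Poisson or simple. Then \eqref{meets} holds. In particular, $(n_m)$ is
recurrent for $T$ and for all its factors.
\end{thm}
\begin{proof}
Let $\sigma$ be any continuous probability measure on $\T$. For $d\ge1$, $i\ge0$
and $k\in\Z$, property (E) and dominated convergence with respect to
$\sigma\times\sigma$ give
\[
\frac1M\sum_{m\le M}|\widehat\sigma(c^{(d)}_{m+i}+k)|^2\to0.
\]
Adding these over $(d,i,k)$ with summable positive weights, we find
$m_j\to\infty$ along which all the terms tend to zero. Thus
\begin{equation}\label{mixing}
e\big(c^{(d)}_{m_j+i}\,\alpha\big)\to0\ \text{ weak$^*$ in }L_\infty(\sigma),
\quad\text{for all }d\ge1,\ i\ge0.
\end{equation}

{\em Gauss--Poisson systems.} Take $\sigma$ as in the previous subsection.
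Passing to a subsequence, assume that $e_{n_{m_j+i}}$ converges to a limit
$\rho_i$ for each $i\ge0$. Fix $i$ and $d$, and write $c_j=c^{(d)}_{m_j+i}$. We
claim that the three sets
\begin{equation}\label{three}
\bigcap_{l=0}^DZ(\rho_{i+ld}),\qquad\bigcap_{l=0}^DY(\rho_{i+ld}),\qquad
\bigcap_{l=0}^DY^*(\rho_{i+ld})
\end{equation}
are null. On the first set, $e_{c_j}$ converges in measure to the unimodular
function $\prod_l\rho_{i+ld}^{a_l}$. So this set is null by \eqref{mixing}.

Let $I$ be the second set, which is invariant. Call a sequence $(k_j)$
{\em tight} if for every $F\subset I$ of finite measure and every $\vep>0$ there
is $V\subset I$ of finite measure with
$\limsup_j\nu(\tau^{k_j}F\setminus V)<\vep$. If $U_\tau^{k_j}\to Q_1$ weakly, then
$\nu(\tau^{k_j}F\cap V)\to\int_FQ_11_V\,d\nu$. So each of the sequences
$(n_{m_j+i+ld})_j$, $0\le l\le D$, is tight. A sum of two tight sequences is
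tight, because
\[
\nu(\tau^{k+k'}F\setminus V')\le\nu(\tau^kF\setminus V)+\nu(\tau^{k'}V\setminus V').
\]
Separating the positive and negative $a_l$, we can therefore write
$c_j=u_j-v_j$ with $(u_j)$ and $(v_j)$ tight. Suppose that $F\subset I$ has
finite positive measure. Then there is $V$ of finite measure such that, for large
$j$,
\[
\nu(V\cap\tau^{c_j}V)=\nu(\tau^{-u_j}V\cap\tau^{-v_j}V)\ge\nu(F)/3.
\]
This contradicts \eqref{mixing}. So $I$ is null. The same argument for
$\tau^{-1}$ handles the third set.

Since the sets \eqref{three} are null for all $i$ and $d$, for almost every
$\alpha$ the set $\{i:\alpha\in Z(\rho_i)\}$ contains no arithmetic progression of
length $D+1$. By Szemer\'edi's theorem~\cite{Sz}, it has density zero. The same is
true with $Y$ or $Y^*$ in place of $Z$. Integrating, we get
$\frac1N\sum_{i<N}\Delta(\rho_i)\to0$. Now Proposition~\ref{limits} applies.
\smallskip

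{\em Simple systems.} Let $\sigma$ be the maximal spectral type of $T$ on the
mean-zero functions, and let $a=(a_0,\dots,a_D)$ be the coefficients for $d=1$.
Suppose that $p(A\cap T^{-n_m}B)\to0$, where $p(A)p(B)>0$. For $x$ distributed
according to $p$, consider the joint law of the points
\[
x_u=T^{u_0n_{m_j}+\dots+u_Dn_{m_j+D}}x,\qquad u\in\Z^{D+1}.
\]
Along a subsequence, these laws converge to a self-joining $\lambda$. Under
$\lambda$, the event $(x_u,x_{u'})\in A\times B$ is null whenever $u'-u$ is a
standard basis vector. By \eqref{mixing}, the pair $(x_0,x_a)$ has law
$p\times p$. Since $T\times T$ is ergodic, almost every ergodic component of
$\lambda$ is a self-joining with the same two properties.

In such a component, the law of any two neighbouring coordinates is an ergodic
self-joining other than $p\times p$. It is therefore the graph of an
automorphism. Following a path from $0$ to $a$, we find that $x_a$ is a function
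of $x_0$. This contradicts their independence.
\end{proof}

\begin{cor}\label{classification}
Let $(n_m)$ be a lacunary linear recurrence sequence. The following are
equivalent:
\begin{enumerate}
\item $(n_m)$ has no repeated root of unity;
\item $(n_m)$ is non-recurrent for a weakly mixing Poisson suspension;
\item $(n_m)$ is non-recurrent for a weakly mixing Gauss--Poisson system.
\end{enumerate}
In particular, for an integer $a\ge2$ and $q\in\Z[x]$, the positive terms of
$(a^m+q(m))$ are non-recurrent for such a system exactly when $q$ is constant.
\end{cor}
\begin{proof}
By Proposition~\ref{linear}, (1) implies (2), and clearly (2) implies (3).
Suppose that (1) fails. Let $k$ be a common multiple of the orders of the roots
of unity in \eqref{powersum}. On some residue class modulo $k$, the terms coming
from these roots add up to a non-constant polynomial. So for some $t$ and all
large $m$ we have $n_{km+t}=q(m)+u_m$. Here $q$ is a non-constant rational
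polynomial and $u_m$ collects the remaining terms.

Let $\chi_d(z)=\sum_{l=0}^Da_lz^l$ be the product of
$(z-\theta_j^{kd})^{\deg P_j+1}$ over the $\theta_j$ that are not roots of unity.
It has integer coefficients, $\chi_d(1)\ne0$, and $\sum_la_lu_{m+ld}=0$. Hence
\[
\sum_la_ln_{k(m+ld)+t}=\sum_la_lq(m+ld)
\]
is a rational polynomial in $m$ of the same degree as $q$. By Weyl's theorem, the
subsequence $(n_{km+t})$ has property (E). So (3) fails by
Theorem~\ref{negative}.
\end{proof}

\begin{cor}\label{sharp}
Let $a\ge2$ be an integer, and let the $\xi_m$ be independent and uniform on
$\{1,\dots,L_m\}$.

\noindent a) If $(L_m)$ is bounded, or if $\liminf m^{-1}\log L_m>0$, then almost
surely $(a^m+\xi_m)$ is Poisson non-recurrent.

\noindent b) If $L_m\to\infty$ and $m^{-1}\log L_m\to0$, then almost surely
$(a^m+\xi_m)$ is recurrent for every weakly mixing Gauss--Poisson or simple
system.
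\end{cor}
\begin{proof}
Part a) follows from Propositions~\ref{geometric} and~\ref{random}. For b), we
verify (E) with $c_m=a^dn_m-n_{m+d}=a^d\xi_m-\xi_{m+d}$. For $\alpha\notin\Z$ we
have $|\EE\,e(c_m\alpha)|\le|\EE\,e(\xi_{m+d}\alpha)|\to0$. Put
\[
F_M(\alpha)=\frac1M\sum_{m\le M}\big(e(c_m\alpha)-\EE\,e(c_m\alpha)\big).
\]
This depends on at most $2M$ of the $\xi_m$, and changing one of them changes it
by at most $4/M$. The bounded differences inequality \cite{McD} gives
$\PP(|F_M(\alpha)|>\eta)\le4e^{-\eta^2M/64}$. The Lipschitz constant of $F_M$ is
at most $e^{o(M)}$. A union bound over a net with $e^{o(M)}$ points and the
Borel--Cantelli lemma now show that almost surely $F_M\to0$ uniformly.
\end{proof}

\subsection{\bf Gaussian versus Poisson}

We finish by showing that Proposition~\ref{random} cannot be proved with Gaussian
systems.

\begin{prop}\label{gaussian}
Let $b>1$. Let the $n_m$ be independent, with $n_m$ uniform on $L_m$ consecutive
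integers in $[1,b^m]$, where $L_m\to\infty$. Then almost surely $(n_m)$ is
recurrent for every weakly mixing Gaussian system.
\end{prop}
\begin{proof}
We first show that the following holds almost surely.
\medskip

\noindent{\bf Claim}: For every $\eta>0$ there is $\delta>0$ such that, for every
irrational $\gamma$, the set $\{m:\|n_m\gamma\|\le\delta\}$ has upper density at
most $\eta$.
\smallskip

\noindent{\bf Proof of Claim}: It is enough to treat one $\eta$. Choose an
integer $k>6$ with $2b(6/k)^\eta<1$, and put $\delta=1/(4k)$. Each irrational
lies in one of the sets
\[
\mathcal G_l=\{\gamma\in\T:\|q\gamma\|\ge1/l\text{ for }1\le q<k\},
\]
so we may also fix $l$. The Fej\'er kernel
$F(y)=\sum_{|q|<k}(1-|q|/k)e(qy)$ is non-negative, and is at least $k/3$ when
$\|y\|\le2\delta$. For $\gamma\in\mathcal G_l$ we have
$\EE F(n_m\gamma)\le1+kl/L_m\le2$ once $m\ge m_0(k,l)$. Hence
$\PP(\|n_m\gamma\|\le2\delta)\le6/k$ for these $m$.

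Take a $\delta b^{-M}$-dense subset of $\mathcal G_l$ with at most $4kb^M$ points.
The probability that one of its points $\gamma$ satisfies
$\|n_m\gamma\|\le2\delta$ for more than $\eta M$ indices $m\in[m_0,M]$ is at most
$4kb^M2^M(6/k)^{\eta M}$. This is summable in $M$, and the Claim follows.
\medskip

Fix a realization satisfying the Claim, a weakly mixing Gaussian system with
spectral type $\sigma$, and $\eta>0$. Let $J$ be an arc with $\sigma(J)>0$, and let
$\sigma_J$ be the normalized restriction of $\sigma$ to it. We have
$1-\cos2\pi y\ge8\|y\|^2$. So if $|\widehat{\sigma_J}(n)|\ge1-\delta^2$, then
$\|n(\alpha-\beta)\|\le\delta$ on a set of pairs of
$\sigma_J\times\sigma_J$-measure at least $1/2$. By the Claim and Fatou's lemma,
the set of $m$ with $|\widehat{\sigma_J}(n_m)|\ge1-\delta^2$ has upper density at
most $2\eta$.

Let $E_l$ be the conditional expectation, for $\sigma$, with respect to the
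partition of $\T$ into $2^l$ equal arcs. Averaging over these arcs, we find
$m_l\to\infty$ such that $f_l=e_{n_{m_l}}$ satisfies
\[
\sigma\{|E_lf_l|\ge1-\delta^2\}\le3\eta.
\]
Pass to a subsequence along which $f_l$ has a limit $\rho$, and let $Z=Z(\rho)$.
Since $f_l1_Z\to\rho1_Z$ in $L_2(\sigma)$, the martingale theorem gives
$E_l(f_l1_Z)\to\rho1_Z$ in measure. It also gives
$|E_l(f_l1_{Z^c})|\le E_l1_{Z^c}\to0$ almost everywhere on $Z$. So
$|E_lf_l|\to1$ in measure on $Z$, and hence $\Delta(\rho)=\sigma(Z)\le3\eta$. As
$\eta$ is arbitrary, Proposition~\ref{limits} applies.
\end{proof}

\begin{cor}\label{notspectral}
Choose the $n_m$ independently and uniformly among the integers in
$[4^m,2\cdot4^m)$. Almost surely, this lacunary sequence is non-recurrent for a
weakly mixing Poisson suspension and recurrent for every weakly mixing Gaussian
system. Hence non-recurrence along a given sequence is not a spectral property.
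\end{cor}
\begin{proof}
Combine Propositions~\ref{random} and~\ref{gaussian}. A suspension
$\widetilde\tau$ is spectrally isomorphic to the Gaussian system with
$O_0=U_\tau$.
\end{proof}

The proof of Theorem~\ref{negative} uses a description of the weak limits of the
powers of $T$, and we have no substitute for this in a general system. So we
leave the following open. A positive answer would disprove the conjecture of
\cite{BDLR}.
\medskip

\noindent{\bf Question:} Is $(2^m+m)$ recurrent for every weakly mixing
transformation?

\end{document}
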